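\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\A{\mathbb{A}}
\def\F{\mathcal{F}}
\def\v{{\rm Var}}
\def\gm{\gamma_{\max}}
\def\sa{\mathsf{a}}
\def\sy{\mathsf{s}}
\newcommand{\newparagraph}[1]{\par\bigskip\noindent\textbf{#1}}

\begin{document}
\title{Linear or bounded: the variance of global scores of related pairwise Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_i,Y_i)$ be a function of a finite irreducible Markov chain, with forbidden transitions allowed, and let $L_n$ be the optimal alignment score of the first $n$ letters of the two sequences. We call the sequences related if $\gamma=\lim EL_n/n$ exceeds the corresponding constant for independent copies. For related sequences we prove a dichotomy. Either $L_n$ is asymptotically normal and $E|L_n-EL_n|^r\sim c_rn^{r/2}$ with $c_r>0$, or all these moments are bounded. The second case occurs exactly when typical words score at the best possible rate. For the longest common subsequence and an aperiodic chain, it occurs only when one sequence is a shift of the other. Without aperiodicity there is no effective criterion: we show that it is undecidable whether the variance of the longest common subsequence is linear or bounded. It is also undecidable whether the Chv\'atal--Sankoff constant of an aperiodic chain equals a given rational number.
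\end{abstract}

\maketitle

\noindent{\bf Keywords}: Random sequence comparison, longest common subsequence, pairwise Markov chain, central limit theorem, undecidability.

\noindent{\bf AMS subject classification}: 60K35, 60F05, 60C05, 03D35

\section{Introduction}
\subsection{Sequence comparison setting}
Let $(\xi_i)_{i\in\mathbb Z}$ be a stationary irreducible Markov chain on a finite set $\Xi$. Let $Z_i=(X_i,Y_i)$ be a function of $\xi_i$ with values in $\A\times\A$, where $\A$ is a finite alphabet. If this function is one-to-one, then $Z$ is a \emph{pairwise Markov chain} (PMC). Our positive results do not need injectivity. We write $\theta$ for the shift, $\F_i=\sigma(\xi_j:j\le i)$, and $X(a,b]$ for the word $X_{a+1}\cdots X_b$.

Given $S:\A\times\A\to\mathbb R$ and $\delta\in\mathbb R$, the \emph{optimal alignment score} is
\[
L_n=\max\Big\{\sum_{i=1}^kS(X_{\rho_i},Y_{\tau_i})+\delta(n-k)\Big\},
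\]
where the maximum is over $k\ge0$ and over increasing sequences $\rho,\tau$ in $\{1,\dots,n\}$. The choice $\delta=0$, $S(a,b)=I_{\{a=b\}}$ gives the length of the \emph{longest common subsequence} (LCS).

Replacing $(S,\delta)$ by $((S-\delta)^+,0)$ subtracts $\delta n$ from $L_n$, and it keeps integer scores integer. We therefore assume that $\delta=0$ and $0\le S\le\Delta$. The score $L(x;y)$ is then defined for words of any two lengths, and it is superadditive under concatenation. Inserting, deleting or changing one letter alters it by at most $\Delta$. We put $L(a,b)=L(X(a,b];Y(a,b])$, so that $L_n=L(0,n)$. For a word $w$ over $\Xi$, $L(w)$ denotes the score of the two words that $w$ produces.

Three constants will appear. Let $X'$ and $Y'$ be \emph{independent} processes with the laws of $X$ and $Y$, and let $e(p,q)=EL(X'(0,p];Y'(0,q])$. Call $w\in\Xi^n$ \emph{admissible} if $P(\xi_1\cdots\xi_n=w)>0$. Define
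\[
\gamma_0=\sup_n\frac{e(n,n)}n,\qquad
\gamma=\sup_n\frac{EL_n}n,\qquad
\gm=\limsup_{n\to\infty}\ \max_{w\in\Xi^n\text{ admissible}}\frac{L(w)}n .
\]
By superadditivity, both suprema are limits. Always $\gamma_0\le\gamma\le\gm$ (for the first inequality, see the line after \eqref{indep}). We say that $X$ and $Y$ are \emph{related} if
\begin{equation}\label{related}
\gamma>\gamma_0 .
\end{equation}
This is the regime in which the growth rate of the score reveals the dependence between the sequences.

\subsection{History and overview}
The fluctuations of the LCS have been studied mostly for independent i.i.d.\ sequences. Chv\'atal and Sankoff \cite{CS} expected a variance of order $o(n^{2/3})$ in the uniform binary case. Steele \cite{St} proved the bound $O(n)$, and Waterman \cite{Wa} suggested that this is the true order. Linear lower bounds for strongly biased letters are due to Lember and Matzinger \cite{LM} and to Houdr\'e and Ma \cite{HM}. Houdr\'e and I\c{s}lak \cite{HI} studied asymptotic normality under a lower bound on the variance.

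Lember, Matzinger, Sova and Zucca \cite{LMSZ} posed the moment problem for aperiodic PMCs. They obtained $E|L_n-EL_n|^r\asymp n^{r/2}$ under their assumption {\bf A1}, which says that a certain random modification of the words raises the score. They supported this assumption by simulations, but did not prove it. For hidden Markov models, Houdr\'e and Kerchev \cite{HK} bounded the rate of convergence of $EL_n/n$. That optimal alignments of sufficiently similar sequences are localized was predicted by Hwa and L\"assig \cite{HL}. Results of this kind for particular models were proved by Lember, Matzinger and Vollmer \cite{LMV} and by Ganesh and Sy \cite{GS}.

In this paper we settle the moment problem throughout the regime \eqref{related}, with no positivity assumption on the transition matrix. There are three results.
\begin{enumerate}
\item For every scoring function, $\v(L_n)$ is either bounded or asymptotic to $\sigma^2n$ with $\sigma>0$. In the second case the central limit theorem holds. The variance is bounded if and only if $\gamma=\gm$ (Theorems \ref{general} and \ref{main}).
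\item For the LCS and an aperiodic chain, the variance is linear unless $Y$ is a shifted copy of $X$ (Theorem \ref{main}).
\item No algorithm decides which alternative holds for a given PMC. This is so for the LCS and chains of period four, and also for aperiodic chains and scores in $\{0,1,4\}$ (Theorem \ref{undec}).
\end{enumerate}
The third result shows that an assumption such as {\bf A1} cannot in general be replaced by a condition that is both checkable and necessary. The second shows that this can be done in the case of most interest.

We do not treat the regime $\gamma=\gamma_0$. It contains all independent pairs, so Waterman's original question is not answered here. Nor do we determine how much dependence is needed for \eqref{related}.

Section \ref{gen} states a general theorem on superadditive functions of a Markov chain, which is proved in the appendix. Section \ref{pmc} applies it to alignment scores and proves the criterion for the LCS. Section \ref{und} is devoted to undecidability. Several tools are classical: the martingale approximation follows Gordin \cite{Go}, the counting of skeletons is in the spirit of Alexander \cite{Al}, and the ordering of optimal alignments is the usual Monge property. Long separators that force blocks to be aligned in pairs are familiar from reductions in fine-grained complexity \cite{BK}.

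\section{General dichotomy for superadditive functions}\label{gen}
The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on the chain and on the score, but not on $n$ or on the time indices. We begin with two standard coupling facts.

\begin{lemma}\label{coup}
Let $F$ be a real function on the finite words over $\Xi$, and put $F_n=F(\xi_1\cdots\xi_n)$. The following hold with a constant $C$ that depends only on the chain.
\begin{enumerate}
\item[(a)] If inserting or deleting a symbol changes $F$ by at most $\kappa$, then $|E[F_n\mid\xi_0]-EF_n|\le C\kappa$ and $|E[F_n\mid\xi_{n+1}]-EF_n|\le C\kappa$.
\item[(b)] If changing a symbol changes $F$ by at most $\kappa$, then $|E[F_n\mid\F_i]-E[F_n\mid\F_{i-1}]|\le C\kappa$ for $1\le i\le n$, and
\[
P\big(|F_n-E[F_n\mid\xi_0]|\ge u\big)\le2\exp\big(-u^2/(C\kappa^2n)\big).
\]
\end{enumerate}
\end{lemma}

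\begin{proof}
(a) Fix a state $o$. Run two copies of the chain from arbitrary states until they first visit $o$, at times $\tau$ and $\tau'$. From then on, give both the same trajectory. The two words of length $n$ share a factor of length at least $n-\max(\tau,\tau')$, and $\tau,\tau'$ have bounded means. The second bound follows by reversing time.

(b) Two possible successors of $\xi_{i-1}$ lie in the same cyclic class. Independent copies started from them meet after a time of bounded mean, and may then be run together. This bounds the increments, and Azuma's inequality gives the rest.
\end{proof}

\subsection{The main theorem}
In this section $L$ is any nonnegative function on the finite words over $\Xi$ that vanishes on the empty word. We put $L(a,b)=L(\xi_{a+1}\cdots\xi_b)$, and define $L_n$, $\gamma$ and $\gm$ as before.

\newparagraph{Assumptions.}
\begin{description}
\item[B1] $L(vw)\ge L(v)+L(w)$ for all words $v,w$.
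\item[B2] Inserting or deleting a symbol changes $L$ by a bounded amount.
\item[B3] There is a stationary sequence $(D_t)$ with all moments finite such that, almost surely,
\[
L(a,b)\le L(a,t)+L(t,b)+D_t\qquad\text{for all }a\le t\le b .
\]
\end{description}

\begin{theorem}\label{general}
Assume {\bf B1}, {\bf B2} and {\bf B3}. Then $\gamma n-C\le EL_n\le\gamma n$. There is a martingale $(M_n)$ with $M_0=0$ and with bounded, stationary, ergodic increments such that
\begin{equation}\label{mart}
\sup_n\|L_n-\gamma n-M_n\|_p<\infty\qquad\text{for every }p<\infty .
\end{equation}
Put $\sigma^2=EM_1^2$. Then $\sqrt{\v(L_n)}=\sigma\sqrt n+O(1)$, and the following dichotomy holds.
\begin{enumerate}
\item[(i)] If $\gamma<\gm$, then $\sigma>0$ and $(L_n-\gamma n)/(\sigma\sqrt n)$ converges in law to a standard normal variable $N$. For every $r>0$,
\[
E|L_n-EL_n|^r\sim\sigma^rE|N|^r\,n^{r/2}.
\]
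\item[(ii)] If $\gamma=\gm$, then $\sigma=0$ and $\sup_nE|L_n-\gamma n|^r<\infty$ for every $r>0$.
\end{enumerate}
\end{theorem}

\section{Pairwise Markov chains}\label{pmc}
We return to alignment scores, for which {\bf B1} and {\bf B2} are clear. Throughout this section we assume \eqref{related}.

It is convenient to view an alignment as a lattice path with steps $(1,0)$, $(0,1)$ and $(1,1)$. A diagonal step ending at $(i,j)$ earns $S(X_i,Y_j)$, and the other steps earn nothing. Thus $L(a,b)$ is the largest score of a path from $(a,a)$ to $(b,b)$. The \emph{offset} of the point $(i,j)$ is $j-i$. It changes by at most one in each step.

\newparagraph{Proving {\bf B3}.}
\begin{lemma}\label{loc}
There is a random variable $R$ with an exponential tail such that, almost surely, the following holds with $R_t=R\circ\theta^t$. If an optimal path between two points of the diagonal passes through $(t,j)$, then $|j-t|\le R_t$.
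\end{lemma}

\begin{proof}
Let $I$ and $J$ be disjoint integer intervals contained in $(a,\infty)$. Apply Lemma \ref{coup}(a) first to the later interval, with the letters of the earlier one fixed, and then to the earlier interval. This gives
\begin{equation}\label{indep}
\big|E[L(X_I;Y_J)\mid\F_a]-e(|I|,|J|)\big|\le C .
\end{equation}
(Aligning each long block of $X$ with the next block of $Y$ now shows that $\gamma\ge\gamma_0$ for every chain.)

Put $\epsilon=(\gamma-\gamma_0)/4$, and let $m$ be a large integer, to be fixed below. For $a<b$ and $\ell=b-a$, let $V(a,b)$ be the largest score of a path of one of two kinds:
\begin{itemize}
\item from $(a,a+m)$ to $(b,b+m)$, with all offsets at least $m$;
\item from $(a+m,a)$ to $(b+m,b)$, with all offsets at most $-m$.
\end{itemize}
Cut such a path into pieces. Each piece increases $i+j$ by at most $m$, and each piece but the last increases it by at least $m-1$. There are at most $k=2\ell/(m-1)+1$ pieces. Hence there are at most $2(m+1)^{2k}$ possible \emph{skeletons}, that is, lists of cutting points.

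For a fixed skeleton $\Gamma$, let $F_\Gamma$ be the sum of $L(X_I;Y_J)$ over its pieces. Here $I$ and $J$ are the index intervals used by a piece. They are disjoint, because of the restriction on the offsets. By \eqref{indep} and superadditivity,
\[
E[F_\Gamma\mid\F_a]\le e(\ell,\ell)+Ck\le\gamma_0\ell+Ck .
\]
Moreover, $F_\Gamma$ is a function of $\xi_{a+1},\dots,\xi_{b+m}$ that changes by at most $2\Delta$ when one symbol is changed. If $m$ is large, then $Ck\le\epsilon\ell$ for all large $\ell$, and Lemma \ref{coup}(b) gives
\[
P\big(F_\Gamma\ge(\gamma_0+2\epsilon)\ell\big)\le2e^{-c\ell},
\]
with $c$ independent of $m$. We fix $m$ so large that, in addition, the number of skeletons is at most $e^{c\ell/2}$ for large $\ell$. Since $V(a,b)\le\max_\Gamma F_\Gamma$, we obtain
\[
P\big(V(a,b)\ge(\gamma_0+2\epsilon)\ell\big)\le Ce^{-c\ell/2}.
\]
By Lemma \ref{coup}, $P(L(a,b)\le(\gamma-\epsilon)\ell)$ also decays exponentially in $\ell$.

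Call $(a,b)$ \emph{bad} if $V(a,b)\ge L(a,b)-\Delta m$. We have shown that this has probability at most $Ce^{-c(b-a)}$. Therefore
\[
R_t=m+\max\{b-a:\ (a,b)\text{ is bad},\ a\le t\le b+m\},\qquad\max\emptyset=0,
\]
is stationary and has an exponential tail.

Now let $(t,j)$ lie on an optimal path with $j-t>m$. It belongs to an excursion from some $(a,a+m)$ to some $(b,b+m)$ on which all offsets are at least $m$. This excursion is optimal between its own endpoints, so its score is
\[
L(X(a,b];Y(a+m,b+m])\ge L(a,b)-\Delta m .
\]
Hence $(a,b)$ is bad. As $a\le t\le b$ and $j\le b+m$, we get $j-t\le R_t$. The case $t-j>m$ is symmetric: there $a\le t\le b+m$ and $j\ge a$.
\end{proof}

For $a\le t\le b$, an optimal path for $L(a,b)$ contains a point $(t,j)$. Discard the aligned pairs that use a letter of $Y$ with index between $t$ and $j$. What remains splits at $(t,t)$, and the loss is at most $\Delta|j-t|$. So {\bf B3} holds with $D_t=\Delta R_t$.

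\newparagraph{The highest optimal alignment.}
To identify the degenerate case, we write the score as an ergodic sum over the \emph{original} probability space, with no auxiliary randomness. Optimal alignments are not unique, and they need not coalesce. We use their order to select one.

A \emph{profile} on $[a,b]$ is a nondecreasing map $j:\{a,\dots,b\}\to\mathbb Z$. Its score is
\[
\sum_{i=a+1}^bc_i\big(j(i-1),j(i)\big),\qquad
c_i(u,v)=\max\big(\{0\}\cup\{S(X_i,Y_l):u<l\le v\}\big).
\]
The largest score of a profile with $j(a)=u$ and $j(b)=v$ is $L(X(a,b];Y(u,v])$. If $u_1\le u_2\le v_2\le v_1$, then
\[
c_i(u_1,v_2)+c_i(u_2,v_1)\ge c_i(u_1,v_1)+c_i(u_2,v_2).
\]
Indeed, the larger term on the left equals $c_i(u_1,v_1)$, and the smaller is at least $c_i(u_2,v_2)$. Hence $j\vee j'$ and $j\wedge j'$ together score at least as much as $j$ and $j'$ together. This has three consequences.
\begin{itemize}
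\item For given endpoints there is a highest optimal profile.
\item Its restriction to a subinterval is again a highest optimal profile.
\item It dominates every optimal profile whose two endpoints are not higher than its own.
\end{itemize}
Let $j_{a,b}$ be the highest optimal profile with $j(a)=a$ and $j(b)=b$. Put
\[
j^*(t)=\lim_{N\to\infty}\ \sup_{a\le-N,\ b\ge N}j_{a,b}(t).
\]
By Lemma \ref{loc}, $|j^*(t)-t|\le R_t$. By construction, $j^*(t)=t+h\circ\theta^t$, where $h=j^*(0)$.

\begin{lemma}\label{high}
Almost surely, $j^*$ is an optimal profile on every finite interval.
\end{lemma}

\begin{proof}
Let $a'<a<b<b'$. We claim that one of the four profiles $j_{\alpha,\beta}$, with $\alpha\in\{a,a'\}$ and $\beta\in\{b,b'\}$, dominates both $j=j_{a,b}$ and $j'=j_{a',b'}$ on $[a,b]$.

If $j'(a)\ge a$ and $j'(b)\ge b$, then $j'$ does. If $j'(a)\le a$ and $j'(b)\le b$, then $j$ does. Suppose that $j'(a)\ge a$ and $j'(b)\le b$. Then $j_{a',b}\ge j'$ on $[a',b]$. In particular $j_{a',b}(a)\ge a$, whence $j_{a',b}\ge j$ on $[a,b]$. In the remaining case $j_{a,b'}$ works in the same way.

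Fix a finite interval $I$. All values are integers, so there is an $N$ with $I\subset[-N,N]$ such that $j_{a,b}\le j^*$ on $I$ whenever $a\le-N$ and $b\ge N$. Given such a pair $(a,b)$ and a point $t\in I$, there are $a'<a$ and $b'>b$ with $j_{a',b'}(t)=j^*(t)$. The claim provides a new pair whose profile equals $j^*$ at $t$, and also at every point of $I$ where $j_{a,b}$ did. After at most $|I|$ steps we reach a profile $j_{\alpha,\beta}$ that equals $j^*$ on $I$.
\end{proof}

Put $f=c_1(j^*(0),j^*(1))$. By Lemma \ref{high},
\[
\sum_{t=0}^{n-1}f\circ\theta^t=L\big(X(0,n];Y(j^*(0),j^*(n)]\big).
\]
Consequently
\begin{equation}\label{ergsum}
\Big|L_n-\sum_{t=0}^{n-1}f\circ\theta^t\Big|\le\Delta(R_0+R_n),\qquad Ef=\gamma .
\end{equation}

\newparagraph{Main result.}
\begin{theorem}\label{main}
Let $X$ and $Y$ be related. Then all conclusions of Theorem \ref{general} hold for the optimal alignment score. Moreover:
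\begin{enumerate}
\item[(a)] If the scores are integers, the chain has period $d$, and $d\gamma\notin\mathbb Z$, then $\sigma>0$.
\item[(b)] For the LCS and an aperiodic chain, $\sigma=0$ if and only if there is an integer $h$ such that $X_i=Y_{i+h}$ almost surely for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have verified {\bf B1}--{\bf B3}.

(a) Suppose that $\sigma=0$. By \eqref{mart} and \eqref{ergsum}, the sums $\sum_{t<n}(f-\gamma)\circ\theta^t$ are bounded in $L^2$. Any weak limit point $g$ of their Ces\`aro averages satisfies $g-g\circ\theta=f-\gamma$. As $f$ is integer-valued, $\varphi=e^{2\pi ig}$ satisfies
\[
\varphi\circ\theta=e^{2\pi i\gamma}\varphi .
\]
On the event that $\xi_0$ lies in a given cyclic class, $\theta^d$ is mixing, so its only eigenvalue is $1$. Thus $d\gamma\in\mathbb Z$.

(b) If $Y$ is a shift of $X$, then $n-|h|\le L_n\le n$, and so $\sigma=0$. Conversely, let $\sigma=0$. Then $\gamma$ is an integer by (a), and $0\le\gamma_0<\gamma\le1$. Hence $\gamma=1$, which means that $f=1$ almost surely. In particular $j^*(1)>j^*(0)$, that is, $h\circ\theta\ge h$ for $h=j^*(0)$. By stationarity and ergodicity, $h$ is constant. Now $f=1$ says that $X_1=Y_{1+h}$.
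\end{proof}

When $\sigma>0$, the central limit theorem gives the type of bound sought in \cite{LMSZ}, without {\bf A1}. For every nondecreasing $\Phi\ge0$, every real sequence $\mu_n$ and all large $n$,
\[
E\Phi\big(|L_n-\mu_n|\big)\ge\tfrac12\,\Phi\big(\sigma\sqrt n/2\big).
\]

For a concrete case, take any aperiodic model in which each of $X$ and $Y$ is an i.i.d.\ uniform binary sequence and $0.8263\le P(X_1=Y_1)<1$. Lueker \cite{Lu} proved that $\gamma_0\le0.826280$ here, while $\gamma\ge P(X_1=Y_1)$. A shift would force $P(X_1=Y_1)\in\{1/2,1\}$. So the LCS has linear variance and is asymptotically normal, whatever the rest of the dependence between $X$ and $Y$.

\section{Undecidability}\label{und}
In this section $Z$ is itself a Markov chain. Its state space is a subset of $\A\times\A$, its transition probabilities are rational, and the alphabet is part of the input.

\begin{theorem}\label{undec}
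There is an algorithm that converts any two-counter machine into an irreducible PMC of period four whose LCS satisfies \eqref{related} and has the following properties.
\begin{enumerate}
\item[(i)] If the machine does not halt, then $\gamma=1/4$ and $\v(L_n)$ is bounded.
\item[(ii)] If the machine halts, then $\gamma>1/4$ and $\v(L_n)\sim\sigma^2n$ with $\sigma>0$.
\end{enumerate}
Hence it is undecidable whether the variance is linear. This remains so for related aperiodic PMCs with scores in $\{0,1,4\}$. For aperiodic PMCs and the LCS, it is undecidable whether $\gamma$ equals a given rational number.
\end{theorem}

The chain will write down single steps of the machine in random order, with the input of each step in $X$ and its output in $Y$. An alignment can do better than the obvious one only by linking outputs to inputs along a complete halting run.

\subsection{The model}
It is undecidable whether a two-counter machine, started with empty counters, halts \cite{Mi}. We may assume that it empties its counters before it stops, that every instruction changes the state, and that the initial state $q_0$ differs from the final state $q_f$.

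Encode counter values $x,y$ by $n=2^x3^y$. The instructions become finitely many \emph{rules} $e$ of the form
\[
(q,\ r+pk)\longrightarrow(q',\ r'+p'k),\qquad k\ge0,
\]
where $q\ne q'$ and $r,p,r',p'$ are positive integers. For the first counter, an increment is $1+k\to2+2k$, a decrement is $2+2k\to1+k$, and a zero test is $1+2k\to1+2k$. The second counter is handled in the same way, with two rules for its zero test. The machine halts if and only if $(q_f,1)$ can be reached from $(q_0,1)$.

\newparagraph{The blocks.}
We use a letter $\sa_q$ for each state, a letter $\sy_e$ for each rule, two separators $\sharp$ and $\flat$, and $32$ further letters, called \emph{neutral}. For a rule $e$ and $k\ge0$, put
\[
x(e,k)=\sy_e^{r+r'}\sa_q^{2r}\big(\sy_e^{p+p'}\sa_q^{2p}\big)^k,\qquad
y(e,k)=\sy_e^{r+r'}\sa_{q'}^{2r'}\big(\sy_e^{p+p'}\sa_{q'}^{2p'}\big)^k .
\]
Write $n=r+pk$ and $n'=r'+p'k$. Both words contain $n+n'$ letters $\sy_e$. The first contains $2n$ letters $\sa_q$, and the second contains $2n'$ letters $\sa_{q'}$. Let
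\[
C_0=\max_e\big(2(p+p')+r+r'\big),\qquad W=2C_0+2 .
\]
There are four kinds of blocks:
\[
\begin{array}{l|c|c|c}
&\text{letters in }X&\text{letters in }Y&\text{value}\\ \hline
\text{rule block }(e,k)&\sharp^W\,x(e,k)\,\flat^W&\sharp^W\,y(e,k)\,\flat^W&2W+n+n'\\
\text{start block}&\flat^W&\sharp^W\,\sa_{q_0}\,\flat^W&W\\
\text{final block}&\sharp^W\,\sa_{q_f}^2\,\flat^W&\sharp^W&W\\
\text{neutral block }z&z&z&1
\end{array}
\]
Here $z$ ranges over the neutral letters. The \emph{value} of a block is the LCS of its two words.

\newparagraph{The chain.}
The chain writes an i.i.d.\ sequence of blocks. Every kind of block, and every rule, has positive probability. In a rule block, $k$ has law $P(k)=2^{-k-1}$. In a neutral block, $z$ is uniform. We choose the rational probabilities so that neutral blocks occupy a fraction $\rho\in[15/16,1)$ of the time.

The blocks are written by a finite automaton. At each step it writes one of the letters above in one sequence and a \emph{filler} in the other, or else fillers in both. A filler is a new letter that names the current state of the automaton. Different sets of fillers are used in $X$ and in $Y$. Thus fillers never contribute to the LCS, and $(X_i,Y_i)$ determines the state. So $Z$ is an irreducible Markov chain.

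We arrange that every block lasts exactly four times its value. In a rule block, the automaton first writes the beginnings of the two words, up to the repeated unit; this takes $2W+4(r+r')$ steps. It then writes the two units, in $4(p+p')$ steps, and does so $k$ times, tossing a fair coin to decide when to stop. It ends with the two runs $\flat^W$ and $4W$ steps of fillers. The other blocks contain $3W+1$, $3W+2$ and $2$ letters, and are padded to lengths $4W$, $4W$ and $4$.

The chain has period four. Aligning every block with itself shows that
\begin{equation}\label{base}
L(w)\ge|w|/4\qquad\text{for every concatenation $w$ of blocks}.
\end{equation}

\newparagraph{Proving \eqref{related}.}
Two independent uniform words of length $m$ over $32$ letters have a common subsequence of length $j=\lceil m/2\rceil$ with probability at most $\binom mj^232^{-j}\le(4e^2/32)^j$, which tends to zero. Each of $X'(0,n]$ and $Y'(0,n]$ contains at most $n/4+1$ neutral letters, and these are i.i.d.\ uniform. The other blocks occupy $(1-\rho)n+o(n)$ positions. Together with \eqref{base}, this gives
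\[
\gamma_0\le\tfrac18+\tfrac1{16}<\tfrac14\le\gamma .
\]

\subsection{Alignments and computations}
\begin{lemma}\label{comp}
If the machine does not halt, then $L(w)=|w|/4$ for every concatenation $w$ of blocks. If it halts, then $L(H)\ge|H|/4+1$ for some concatenation $H$ of blocks.
\end{lemma}

\begin{proof}
An \emph{$X$-row} is an occurrence in $X$ of a word $x(e,k)$ from a rule block, or of $\sa_{q_f}^2$ from a final block. Its \emph{label} is $(q,n)$ in the first case and $(q_f,1)$ in the second. A \emph{$Y$-row} is an occurrence in $Y$ of a word $y(e,k)$ from a rule block, or of $\sa_{q_0}$ from a start block. Every $X$-row is preceded by its own run $\sharp^W$. Every $Y$-row is followed by its own run $\flat^W$.

Give weight $1/2$ to each letter $\sa_q$ in a row, except for the letter of a start row. That letter and all letters $\sy_e$ have weight $0$. Let $u(\cdot)$ denote total weight, so that $u(x(e,k))=n$ and $u(y(e,k))=n'$. Define
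\[
U(w)=\#\{\sharp\text{ in }X\}+\#\{\flat\text{ in }Y\}+\#\{\text{neutral blocks}\}+\sum_{\text{rows }x}u(x).
\]
Each block contributes its value to $U$, except that a final block contributes one more. Thus
\begin{equation}\label{U}
U(w)=|w|/4+\#\{\text{final blocks}\}.
\end{equation}

\emph{Step 1: one pair of rows.} An $X$-row $x$ and a $Y$-row $y$ have at most one letter of the alphabet in common, because $q\ne q'$ in every rule. We claim that
\begin{equation}\label{pair}
L(x;y)\le u(x)+u(y),
\end{equation}
and that equality holds only in the following three cases:
\begin{enumerate}
\item[(E1)] $y=y(e,k)$, and the label of $x$ is the output $(q',n')$ of $(e,k)$;
\item[(E2)] $x=x(e,k)$ and $y=y(e,k)$, for the same $e$ and $k$;
\item[(E3)] $y$ is a start row, and the label of $x$ is $(q_0,1)$.
\end{enumerate}
If there is no common letter, then $L(x;y)=0<u(x)$. If $y$ is a start row, then $L(x;y)\le1\le u(x)$, and equality gives (E3). If $y=y(e,k)$ and the common letter is $\sa_{q'}$, then $L(x;y)=2\min(u(x),u(y))$, and equality gives (E1). Finally, let $x=x(e,k)$ and $y=y(e,l)$. Write $n_k=r+pk$ and $n'_k=r'+p'k$. Then
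\[
L(x;y)=\min(n_k+n'_k,\ n_l+n'_l)\le n_k+n'_l ,
\]
with equality only if $k=l$. This proves the claim.

For arbitrary factors $\bar x$ of $x$ and $\bar y$ of $y$, we still have
\begin{equation}\label{factor}
L(\bar x;\bar y)\le u(\bar x)+u(\bar y)+C_0 .
\end{equation}
This is clear unless the common letter is some $\sy_e$. In that case, let the two factors contain $v$ and $v'$ complete units. Then
\[
L(\bar x;\bar y)\le(p+p')\big(\min(v,v')+2\big)+r+r'\le pv+p'v'+C_0 ,
\]
while $u(\bar x)\ge pv$ and $u(\bar y)\ge p'v'$.

\emph{Step 2: the deficit of an alignment.} Fix a common subsequence of the two words produced by $w$, together with its matching. Join an $X$-row to a $Y$-row if some of their letters are matched. The edges do not cross, so they are linearly ordered. Within a connected component, consecutive edges share a row.

Suppose that consecutive edges join $x$ and a later row $x'$ to the same $y$. The run $\sharp^W$ before $x'$ could be matched only inside $y$, so it is entirely unmatched. Similarly, if they join the same $x$ to $y$ and to a later row $y'$, then the run $\flat^W$ after $y$ is unmatched. A component with $m$ edges therefore accounts for $m-1$ unmatched runs, and no run is counted twice.

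Define the \emph{deficit} of a component as the weight of its rows, plus $W(m-1)$, minus the number of matched pairs in its rows. The deficit of an isolated row is its weight. Then $U(w)$ exceeds the length of the common subsequence by at least the sum of all deficits.

If $m\ge2$, different edges use disjoint factors of the rows. By \eqref{factor}, the deficit is at least $W(m-1)-C_0m\ge m$. If $m=1$, the deficit is a nonnegative integer by \eqref{pair}. An isolated $X$-row has deficit at least $1$.

Call an $X$-row \emph{good} if it lies in a component with one edge and deficit zero, and \emph{bad} otherwise. A component with $m\ge1$ edges contains at most $m$ $X$-rows. Hence the length of the common subsequence is at most
\begin{equation}\label{badrows}
U(w)-\#\{\text{bad $X$-rows}\}.
\end{equation}

\emph{Step 3: the machine does not halt.} Start a walk at the $X$-row of a final block. From a good $X$-row, move to the $Y$-row joined to it. If that row belongs to a rule block, move on to the $X$-row of the same block, and repeat. The move from one $X$-row to the next is injective, and it never leads to a final row. So the walks from different final rows are finite and disjoint. Each ends at a bad $X$-row or at a start row.

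By (E1) and (E2), the configuration $(q_f,1)$ can be reached from the label of every $X$-row on a walk. By (E3), a walk that ends at a start row therefore exhibits a halting run. As there is none, every walk ends at its own bad $X$-row. Now \eqref{U} and \eqref{badrows} give $L(w)\le|w|/4$, and \eqref{base} gives equality.

\emph{Step 4: the machine halts.} Let $H$ consist of a start block, the rule blocks of the halting run in their order, and a final block. Align each $X$-row, with the separators on both sides of it, to the $Y$-row of the preceding block and its separators. Every $\sharp$ of $X$ and every $\flat$ of $Y$ is then matched, and every pair of rows attains equality in \eqref{pair}. Thus $L(H)\ge U(H)=|H|/4+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
Suppose that the machine does not halt. By Lemma \ref{comp}, $|L_n-n/4|$ is at most a constant times the total length of the two blocks that cover positions $1$ and $n$. These lengths have exponential tails, uniformly in $n$. This proves (i).

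Suppose that it halts. Disjoint copies of $H$ occur with positive frequency, so $\gamma>1/4$ by superadditivity and \eqref{base}. Take a typical concatenation of blocks, of length $n$, and delete its neutral blocks. The new word is admissible and has length $(1-\rho)n+o(n)$. Its LCS is smaller by at most $\rho n/4+o(n)$. Therefore
\[
\gm\ge\frac{\gamma-\rho/4}{1-\rho}>\gamma ,
\]
and Theorem \ref{main} gives (ii).

For the aperiodic version, add a block of length one that writes a new letter $\mathsf t$ in both sequences, keeping $\rho\ge15/16$. Give the score $1$ to the pair $(\mathsf t,\mathsf t)$, the score $4$ to every other pair of equal letters, and $0$ to unequal letters. The matches of $\mathsf t$ earn at most the number of new blocks, and Lemma \ref{comp} bounds the other matches. So every concatenation $w$ has score exactly $|w|$ if the machine does not halt. The rest of the proof, including that of \eqref{related}, is unchanged once all rates are multiplied by four.

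For the last assertion, keep the LCS and add instead a block of length one that writes two fillers and has value $0$. The chain is aperiodic. The mean value of a block divided by its mean length is a computable rational number $\beta$. By Lemma \ref{comp}, $\gamma=\beta$ if the machine does not halt, and $\gamma>\beta$ if it does.
\end{proof}

\appendix
\section{Proof of Theorem \ref{general}}
Put $T(a,b)=L(a,b)-\gamma(b-a)$. By {\bf B3}, $EL_{2n}\le2EL_n+ED_0$. Iterating this inequality gives $EL_n\ge\gamma n-ED_0$, and $EL_n\le\gamma n$ holds by definition. Lemma \ref{coup}(a) then yields
\begin{equation}\label{condmean}
\big|E[T(a,b)\mid\F_a]\big|\le C,\qquad\big|E[T(a,b)\mid\xi_{b+1}]\big|\le C .
\end{equation}

\newparagraph{The martingale.}
Let $\Pi_i=E[\,\cdot\mid\F_i]-E[\,\cdot\mid\F_{i-1}]$. By Lemma \ref{coup}(b), $|\Pi_iT(a,b)|\le C$ for $a<i\le b$. The averages
\[
\eta_N=\frac1N\sum_{a=-N}^{-1}\Pi_0T(a,a+N)
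\]
are therefore uniformly bounded. Let $\eta$ be a weak limit point in $L^2$. It is bounded and $\F_0$-measurable, and $E[\eta\mid\F_{-1}]=0$. Hence $M_n=\sum_{i=1}^n\eta\circ\theta^i$ is a martingale with bounded stationary increments. They are ergodic because the chain is irreducible.

Fix $n$. As $N\to\infty$,
\begin{equation}\label{avg}
\sum_{i=1}^n\eta_N\circ\theta^i=\frac1N\sum_{a=n-N}^{0}\Big(E[T(a,a+N)\mid\F_n]-E[T(a,a+N)\mid\F_0]\Big)+O(n^2/N).
\end{equation}
For $a\le0$ and $b\ge n$, {\bf B1} and {\bf B3} give
\[
T(a,b)=T(a,0)+T(0,n)+T(n,b)+G,\qquad0\le G\le D_0+D_n .
\]
In the difference $E[T(a,b)\mid\F_n]-E[T(a,b)\mid\F_0]$ the term $T(a,0)$ cancels. By \eqref{condmean}, this difference lies within $C+4\|D_0\|_p$ of $T(0,n)$ in $L^p$. For $p\ge2$, closed balls of $L^p$ are weakly closed in $L^2$. Passing to the limit in \eqref{avg}, we obtain
\[
\|M_n-T(0,n)\|_p\le C+4\|D_0\|_p ,
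\]
which is \eqref{mart}.

Since $\|M_n\|_2=\sigma\sqrt n$, the formula for the standard deviation follows. If $\sigma=0$, then $M_n=0$, and all moments of $T(0,n)$ are bounded. If $\sigma>0$, we use Billingsley's theorem \cite{Bi}: a martingale with stationary ergodic increments of finite variance $\sigma^2$ satisfies $M_n/(\sigma\sqrt n)\Rightarrow N$. By Azuma's inequality, all powers of $M_n/\sqrt n$ are uniformly integrable. With \eqref{mart}, this gives the central limit theorem and the asymptotics of the moments. It remains to show that $\sigma=0$ exactly when $\gamma=\gm$.

\newparagraph{The case $\gamma=\gm$.}
Every admissible word $w$ can be extended, by at most $|\Xi|$ symbols, to a word all of whose powers are admissible. By {\bf B1}, $L(w)\le\gm(|w|+|\Xi|)$. Thus $T(0,n)\le C$ almost surely. As $ET(0,n)\ge-C$, the sequence $E|T(0,n)|$ is bounded. By the central limit theorem, this is possible only if $\sigma=0$.

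\newparagraph{The case $\gamma<\gm$.}
Choose an admissible word $w$, of length $m$ say, with $L(w)\ge\gamma m+2C+1$, where $C$ is the constant in \eqref{condmean}. Let $A_t$ be the event that $\xi_{t+1}\cdots\xi_{t+m}=w$. By {\bf B1}, the Markov property and \eqref{condmean}, for $0\le t\le n-m$,
\[
E[L_n\mid A_t]\ge(\gamma t-C)+L(w)+\big(\gamma(n-t-m)-C\big)\ge EL_n+1 .
\]
The number of occurrences $Q_n=\sum_{t=0}^{n-m}I_{A_t}$ therefore satisfies
\[
{\rm Cov}(L_n,Q_n)\ge(n-m+1)P(A_0).
\]
Both parts of Lemma \ref{coup} apply to $Q_n$ with $\kappa=m$, so $\v(Q_n)\le Cm^2n$. By the Cauchy--Schwarz inequality, $\liminf\v(L_n)/n>0$. Hence $\sigma>0$. \qed

\end{document}
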